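\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}

\title[Approximation by primes without Landau--Siegel zeros]
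{Diophantine approximation by primes without Landau--Siegel zeros:
the exponent $3/4$ for almost all $\alpha$ and all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J20; Secondary 11J83, 11N05, 11N35}

\begin{document}
\begin{abstract}
Let $\gamma<3/4$. We prove unconditionally that, for all $\alpha$ outside a
set of Hausdorff dimension less than one, and for every $\beta\in\R$, the
inequality
\[
\|\alpha p+\beta\|\leq p^{-\gamma}
\]
has infinitely many solutions in primes $p$. The classical mean-square
argument requires $\gamma<1/2$. Leung and Sachpazis obtained
$\gamma=1/3+1/20$ for all $\alpha$ of finite type, assuming the existence of
Siegel zeros.
\end{abstract}
\maketitle

\section{Introduction}

Given an irrational $\alpha$ and a real $\beta$, one would like to know how
large $\gamma$ can be if
\begin{equation}\label{eq:problem}
\|\alpha p+\beta\|\leq p^{-\gamma}
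\end{equation}
is to hold for infinitely many primes $p$. Every $\gamma<1$ is expected to be
admissible. By the Borel--Cantelli lemma, no $\gamma>1$ is admissible for all
$\beta$.

We quote earlier exponents up to an arbitrarily small loss. For general
$\alpha$ and $\beta$, the exponent $1/5$ of Vinogradov \cite{Vin54} was raised
to $1/4$ by Vaughan \cite{Vau77}, and then to $9/28$ through the sieve work of
Harman \cite{Har83,Har96} and Jia \cite{Jia93,Jia00}. Li \cite{Li25} has since
obtained $28/87$. When $\beta=0$, one has $16/49$ by Heath-Brown and Jia
\cite{HJ02} and $1/3$ by Matom\"aki \cite{Mat09}. It is reported in
\cite{LS26} that Maynard has passed $1/3$ in unpublished work. The generalized
Riemann hypothesis yields $1/3$. A proof of that hypothesis has recently been
announced (see \cite{Liu26}), but we make no use of it.

Leung and Sachpazis \cite{LS26} treated all $\beta$, and all $\alpha>0$ of
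finite type, under the assumption that there are infinitely many Siegel zeros.
They reached the exponent $1/3$, and also $1/3+1/20$ if the zeros are close
enough to $1$. Soon afterwards OpenAI \cite{OAI26} proved that Siegel zeros do
not exist; see also Kerr \cite{Ker26} and Granville \cite{Gra26}. A
strengthening of \cite{LS26} therefore has content only if it dispenses with
this assumption.

Our first result does so for almost every $\alpha$. It keeps the shift $\beta$
arbitrary and nearly doubles the exponent.

\begin{theorem}\label{thm:main}
Almost every $\alpha\in\R$ has the following property. For every $\beta\in\R$
and every $\gamma<3/4$, the inequality \eqref{eq:problem} has infinitely many
solutions in primes $p$.
\end{theorem}

The order of the quantifiers matters here. For a fixed $\beta$, it is classical
that every $\gamma<1$ is admissible for almost all $\alpha$ (see
\cite{Har98}), but the null set depends on $\beta$. If one null set is to serve
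all $\beta$, the mean-square method stops at $1/2$. This is also the exponent
in the bounds for the largest gap in a dilated set of integers in
\cite{AP92,KRS00}. We know of no earlier result that passes $1/2$ for the
primes.

\begin{definition}[Exceptional set]
For $\calP\subseteq\N$ and $\gamma>0$, let $\calE_\calP(\gamma)$ be the set of
$\alpha\in\R$ for which there is some $\beta\in\R$ such that
$\|\alpha n+\beta\|\leq n^{-\gamma}$ has only finitely many solutions
$n\in\calP$.
\end{definition}

Our second result shows that this set is smaller than a general null set, and
that only the density of the primes is needed.

\begin{theorem}\label{thm:dimension}
Let $\calP\subseteq\N$ satisfy $\#(\calP\cap(x,2x])=x^{1-o(1)}$ as
$x\to\infty$. For every $0<\gamma<3/4$ there is an $\eps>0$, depending only on
$\gamma$, such that
\[
\dim_{\mathrm H}\calE_\calP(\gamma)\leq1-\eps.
\]
\end{theorem}

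These results fall short of the full conjecture in two ways. They do not reach
the exponent $1$. They also do not cover every $\alpha$ of finite type, as
\cite{LS26} does, and they say nothing about any specific $\alpha$.

The proof uses the fact that an exceptional pair $(\alpha,\beta)$ must avoid
$\calP$ at every large scale. By comparing scales, we show that the exceptional
shift $\beta$ depends on $\alpha$ in an essentially H\"older continuous way.
This step rests on the orthogonality argument of C\'ordoba \cite{Cor77}, in a
form close to the high--low method of Guth, Solomon and Wang \cite{GSW19}. Its
conclusion resembles the stickiness of Katz, {\L}aba and Tao \cite{KLT00}. The
arithmetic large sieve says that $\calP$ has the expected density on most short
progressions with prime difference. Using Young's large sieve for rationals
\cite{You22}, we show that a H\"older graph cannot concentrate on the remaining
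progressions. This in turn improves the H\"older exponent, and finitely many
rounds give a contradiction.

\medskip
\noindent\textit{Notation.}
We put $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$
to $\Z$. The relation $n\sim x$ means $x<n\leq2x$. The letter $s$ always denotes
a prime, and $|\cdot|$ applied to a set is Lebesgue measure. A number is
\emph{dyadic} if it lies in $\{1,2,4,\ldots\}$. A \emph{dyadic arc} is
$[k/A,(k+1)/A)\subseteq\T$ with $A$ dyadic and $k\in\Z$. The variable $x$ is
always dyadic and large.

Throughout, we fix $\calP$ and $\gamma$ as in Theorem~\ref{thm:dimension}, and a
number $\theta$, depending only on $\gamma$, with
\[
\max\{\gamma,3/5\}<\theta<3/4.
\]
The exponents $\vartheta$ and $\Gamma$ below will come from a finite list that
depends only on $\theta$. The number $\eps>0$ is sufficiently small in terms of
$\theta$. We write $U\lessapprox V$ if $U\ll x^{C\eps}V$ for some $C$
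depending \emph{only on $\theta$}. The constants implied by $\ll$ and $O$ may
depend on all fixed data, including $\eps$ and the set $\calG$ of
Section~\ref{sec:setup}.

\section{Exceptional pairs: from gaps to large values}\label{sec:setup}

Call a subset of $\T$ \emph{large} if its $(1-\eps)$-dimensional Hausdorff outer
measure is positive. We use two standard facts. If a countable union is large,
then so is one of its members. If arcs $I_k$ satisfy
$\sum_k|I_k|^{1-\eps}<\infty$, then the set of points lying in infinitely many
$I_k$ is not large.

The set $\calE_\calP(\gamma)$ is periodic modulo $1$. Suppose, for a
contradiction, that it is large, and choose an exceptional shift $\beta_\alpha$
for each of its elements. Since $(2+3\eps)(1-\eps)>2$, the set of $\alpha$ with
$\|d\alpha\|<d^{-1-3\eps}$ for infinitely many $d\in\N$ is not large. Hence
there are a large set $\calG\subseteq\T$ and constants $n_0,c_0>0$ such that
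every $\alpha\in\calG$ satisfies
\begin{align}
\|\alpha n+\beta_\alpha\|&>n^{-\gamma}&&(n\in\calP,\ n>n_0),\label{eq:gap}\\
\|d\alpha\|&\geq c_0d^{-1-3\eps}&&(d\in\N).\label{eq:dioph}
\end{align}
We shall replace $\calG$ by a large subset finitely many times. Its graph is
\[
\calZ:=\{(\alpha,\beta_\alpha):\alpha\in\calG\}\subseteq\T^2.
\]

For a fixed smooth, compactly supported function $\varphi$ and $H\geq1$, put
$\varphi_H(y):=\sum_{h\in\Z}\varphi(h/H)e(hy)$. By Poisson summation, for every
fixed $k\geq0$,
\begin{equation}\label{eq:kernel}
\varphi_H(y)\ll H(1+H\|y\|)^{-k},\qquad
\frac{d}{dy}\varphi_H(y)\ll H^2(1+H\|y\|)^{-k}.
\end{equation}
Fix an even smooth $\phi$ that is supported in $(-1,1)$ and equals $1$ on
$[-1/2,1/2]$. Then $\psi(u):=\phi(u)-\phi(2u)$ is supported in $1/4\leq|u|<1$.
Write $\pi_x:=\#(\calP\cap(x,2x])$, and for dyadic $H\geq2$ define
\[
D_{x,H}(\alpha,\beta):=\frac1{\pi_x}
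\sum_{\substack{n\in\calP\\ n\sim x}}\psi_H(\alpha n+\beta).
\]
Let $H^*$ be the largest dyadic number not exceeding $x^\theta$. The kernels
$\psi_H$ with $2\leq H\leq H^*$ add up to $\phi_{H^*}-\phi_1=\phi_{H^*}-1$. As
$\theta>\gamma$, it follows from \eqref{eq:gap} and \eqref{eq:kernel} that
\begin{equation}\label{eq:telescope}
\sum_{\substack{2\leq H\leq x^\theta\\ H\text{ dyadic}}}
D_{x,H}(\alpha,\beta_\alpha)=-1+o(1)
\qquad\text{uniformly for }\alpha\in\calG.
\end{equation}
Our aim is to show that every term on the left is small on a large subset of
$\calG$.

\section{Mean-square estimates: up to one-half}

\begin{definition}[Neutral sets]
The set $\calG$ is \emph{$\vartheta$-neutral} if, for all sufficiently large
dyadic $x$, all dyadic $H$ with $2\leq H\leq x^\vartheta$, and all
$\alpha\in\calG$,
\begin{equation}\label{eq:neutral}
|D_{x,H}(\alpha,\beta_\alpha)|\leq(\log x)^{-2}.
\end{equation}
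\end{definition}

By \eqref{eq:telescope}, a non-empty $\calG$ cannot be $\theta$-neutral. We
obtain neutral sets from bounds for
\[
\calM(x,H):=\frac1{xH}\sum_I\ \sup_{\alpha\in\calG\cap I}
|D_{x,H}(\alpha,\beta_\alpha)|^2,
\]
where $I$ runs over the dyadic arcs of length $1/(xH)$ that meet $\calG$.

\begin{lemma}[From mean squares to neutrality]\label{lem:cantelli}
Let $\calG$ be large and let $\vartheta\leq\theta$. If
$\calM(x,H)\ll x^{-3\eps}$ for all dyadic $H$ with $2\leq H\leq x^\vartheta$,
then $\calG$ has a large $\vartheta$-neutral subset.
\end{lemma}

\begin{proof}
For a given $x$, the $\alpha\in\calG$ that violate \eqref{eq:neutral} for some
$H\leq x^\vartheta$ are covered by arcs $I$ with $|I|\geq x^{-2}$ and
$\sum|I|\ll x^{-3\eps}(\log x)^5$. Thus
$\sum|I|^{1-\eps}\ll x^{-\eps}(\log x)^5$, which is summable over dyadic $x$.
The two facts about large sets in Section~\ref{sec:setup} finish the proof.
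\end{proof}

The following is the classical estimate.

\begin{proposition}\label{prop:half}
For dyadic $H$ with $2\leq H\leq x$, we have $\calM(x,H)\lessapprox H^2/x$.
\end{proposition}

\begin{proof}
Put $T_h(\alpha)=\sum_{n\in\calP,\,n\sim x}e(hn\alpha)$. For all $\beta$, the
Cauchy--Schwarz inequality gives
\[
|D_{x,H}(\alpha,\beta)|^2\ll\frac H{\pi_x^2}\sum_{0<|h|<H}|T_h(\alpha)|^2.
\]
Any smooth function $f$ on an arc $I$ satisfies
\begin{equation}\label{eq:sobolev}
|I|\sup_I|f|^2\ll\int_I\big(|f|^2+|I|^2|f'|^2\big).
\end{equation}
With Parseval's identity this gives $\sum_I|I|\sup_I|T_h|^2\ll\pi_x$. Hence
$\calM(x,H)\ll H^2/\pi_x$.
\end{proof}

\section{Mean-square estimates: beyond one-half}

To go further, we limit the ways in which $\beta_\alpha$ can depend on $\alpha$.

\begin{definition}[Regular sets]
The set $\calG$ is \emph{$\Gamma$-regular} if, for every $B\geq1$ and every arc
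$I$ of length $B^{-\Gamma}$, the set $\{\beta_\alpha:\alpha\in\calG\cap I\}$ can
be covered by $O(B^{C\eps})$ arcs of length $1/B$. Here $C$ depends only on
$\theta$.
\end{definition}

Three propositions link the two notions. The first says that neutrality forces
regularity.

\begin{proposition}\label{prop:regular}
Let $2\theta-1<\vartheta<\theta$. If $\calG$ is large and $\vartheta$-neutral,
then it has a large $\Gamma$-regular subset, where $\Gamma=7/(4\vartheta)$.
\end{proposition}

The second counts rational points near a regular graph. Given $\Gamma$ and
$B\geq1$, let $\calZ[B]$ be the open set of $(\alpha,\beta)\in\T^2$ such that
\[
\|\alpha-\alpha'\|<B^{-\Gamma}\quad\text{and}\quad
\|\beta-\beta_{\alpha'}\|<B^{-1}\quad\text{for some }\alpha'\in\calG.
\]
For a prime $s$ and a residue $r$ modulo $s$, put
\[
N_B(s,r):=\#\{a\bmod s:(a/s,-ar/s)\in\calZ[B]\}.
\]

\begin{proposition}\label{prop:lattice}
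Let $\calG$ be $\Gamma$-regular with $\Gamma\geq7/3$, and fix $c>0$. Suppose
that $x^{1/2}\leq S\leq x$, $B\geq1$ and
\begin{equation}\label{eq:BS}
B^{\Gamma-5/6}\leq S^{1-c}.
\end{equation}
Then, for any weights with $0\leq f(s,r)\ll1$,
\[
\sum_{s\sim S}\ \sum_{r\bmod s}f(s,r)N_B(s,r)\lessapprox
\frac SB\Bigg(\sum_{s\sim S}\ \sum_{r\bmod s}f(s,r)+S^{2-c/2}\Bigg).
\]
\end{proposition}

From this we deduce the third, which says that regularity improves
Proposition~\ref{prop:half}.

\begin{proposition}\label{prop:beyond}
Let $\calG$ be $\Gamma$-regular with $\Gamma\geq7/3$, and let
$\vartheta\geq3/5$ satisfy
\begin{equation}\label{eq:step}
\frac{\vartheta}{2\vartheta-1}>\Gamma-\frac56.
\end{equation}
There is an $\eta>0$, depending only on $\Gamma$ and $\vartheta$, such that
$\calM(x,H)\lessapprox x^{-\eta}$ for all dyadic $H$ with
$2\leq H\leq x^\vartheta$.
\end{proposition}

\section{Proofs of Theorems \texorpdfstring{\ref{thm:main} and
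\ref{thm:dimension}}{1.1 and 1.2}}

We first fix the finite list of exponents.

\begin{lemma}[Choice of exponents]\label{lem:exponents}
There are numbers $\vartheta_0<\vartheta_1<\cdots<\vartheta_k=\theta$, depending
only on $\theta$, such that $2\theta-1<\vartheta_0<1/2$, $\vartheta_1=3/5$ and
\begin{equation}\label{eq:chain}
\frac{\vartheta_{j+1}}{2\vartheta_{j+1}-1}>\frac7{4\vartheta_j}-\frac56
\qquad(0\leq j<k).
\end{equation}
\end{lemma}

\begin{proof}
As $\theta<3/4$, we may take $\max\{2\theta-1,49/100\}<\vartheta_0<1/2$. For
$j=0$, the left side of \eqref{eq:chain} is $3$ and the right side is less than
$25/7-5/6<3$. Next,
\[
\frac{\vartheta}{2\vartheta-1}-\frac7{4\vartheta}+\frac56
=\frac{(3-4\vartheta)(7-8\vartheta)}{12\vartheta(2\vartheta-1)}
\]
has a positive minimum on $[3/5,\theta]$. By uniform continuity, any
sufficiently fine subdivision of that interval provides
$\vartheta_1,\ldots,\vartheta_k$.
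\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Put $\Gamma_j=7/(4\vartheta_j)$, so that $\Gamma_j>7/3$. For $0\leq j<k$, let
$\eta_j$ be the exponent that Proposition~\ref{prop:beyond} assigns to
$(\Gamma_j,\vartheta_{j+1})$. These numbers and the constants $C$ hidden in
$\lessapprox$ depend only on $\theta$. We may therefore choose $\eps$ so that
$(C+3)\eps$ is smaller than $1-2\vartheta_0$ and every $\eta_j$.

Suppose that $\calE_\calP(\gamma)$ is large, and let $\calG$ be as in
Section~\ref{sec:setup}. By Proposition~\ref{prop:half} and
Lemma~\ref{lem:cantelli}, it has a large $\vartheta_0$-neutral subset.

Now suppose that we have a large $\vartheta_j$-neutral subset with $j<k$. By
Proposition~\ref{prop:regular}, it contains a large $\Gamma_j$-regular set. By
\eqref{eq:chain}, Proposition~\ref{prop:beyond} and Lemma~\ref{lem:cantelli},
that set contains a large $\vartheta_{j+1}$-neutral set.

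After $k$ steps we have a non-empty $\theta$-neutral set, which contradicts
\eqref{eq:telescope}. Hence $\calE_\calP(\gamma)$ is not large, and its
dimension is at most $1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Chebyshev's estimates, Theorem~\ref{thm:dimension} applies when $\calP$ is
the set of primes. Thus $\bigcup_{m\geq2}\calE_\calP(3/4-1/m)$ has Lebesgue
measure zero. Every $\alpha$ outside this union has the required property.
\end{proof}

\section{Preliminaries}

The proofs of the remaining propositions use two large sieve inequalities and
two further lemmas.

\begin{lemma}[Arithmetic large sieve]\label{lem:largesieve}
Let $I$ be a set of at most $N$ consecutive integers, let $|b(n)|\leq1$, and put
\[
E(I,s,r):=\sum_{\substack{n\in I\\ n\equiv r\bmod s}}b(n)
-\frac1s\sum_{n\in I}b(n).
\]
Then $\sum_{s\leq Q}s\sum_{r\bmod s}|E(I,s,r)|^2\ll(N+Q^2)N$.
\end{lemma}

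\begin{proof}
The left side equals
$\sum_{s\leq Q}\sum_{a=1}^{s-1}|\sum_{n\in I}b(n)e(an/s)|^2$. Apply the additive
large sieve inequality \cite[Chapter~7]{IK04}.
\end{proof}

\begin{lemma}[Large sieve for rationals]\label{lem:young}
Let $Q,V\geq1$ and $\nu>0$. For any complex numbers $c_{a,b}$ indexed by pairs of
coprime positive integers,
\[
\sum_{q\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod q}
\Bigg|\sum_{\substack{ab\leq V\\(a,b)=1}}
c_{a,b}\,\chi(a)\overline\chi(b)\Bigg|^2
\ll_\nu(QV)^\nu(Q^2+V)\sum_{\substack{ab\leq V\\(a,b)=1}}|c_{a,b}|^2,
\]
where the star restricts the sum to primitive characters.
\end{lemma}

\begin{proof}
This is Young's large sieve inequality for rationals ordered by height
\cite[Section~1]{You22}.
\end{proof}

\begin{lemma}[Prime denominators]\label{lem:primeden}
Let $S$ be large and $1\leq L\leq S$. Outside a set of measure
$O(L^{-1}\log S)$, every $\alpha\in\T$ satisfies $\|\alpha-a/s\|\leq L/S^2$ for
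some prime $s\sim S$ and some $1\leq a<s$.
\end{lemma}

\begin{proof}
Put $\rho=L/S^2$, $\Delta(u)=\max\{0,1-|u|\}$ and
\[
F(\alpha)=\sum_{s\sim S}\sum_{a\in\Z}\Delta\big((\alpha-a/s)/\rho\big).
\]
Then $\widehat F(k)=\rho\widehat\Delta(k\rho)\sum_{s\sim S,\,s\mid k}s$, and in
particular $\widehat F(0)\asymp L/\log S$. We have
$\sum_{m\neq0}\widehat\Delta(mu)^2\ll1/u$ for $u>0$, so
\[
\sum_{k\neq0}|\widehat F(k)|^2
\ll\rho S^2\sum_{s,s'\sim S}\frac1{\operatorname{lcm}(s,s')}
\ll\frac L{\log S},
\]
where $s'$ is also prime. By Chebyshev's inequality, $F$ vanishes on a set of
measure $O(L^{-1}\log S)$. The fractions with $s\mid a$ account only for
$\|\alpha\|\leq\rho$, and $\rho\leq1/L$.
\end{proof}

For dyadic $x$ and $H$, an \emph{$(x,H)$-cell} is a product $R=I\times I'$ of
dyadic arcs with $|I|=1/(xH)$ and $|I'|=1/H$. Its \emph{width} is $w(R):=|I|$.

\begin{lemma}[Local orthogonality]\label{lem:local}
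Let $H$ and $B$ be dyadic with $H\leq x$ and $H^2/x\leq B\leq H/128$. Divide
$(x,2x]$ into $H/B$ intervals $J$ of length $Y=xB/H$. For $i,j\in\{0,1\}$, put
$b(n)=\ind_\calP(n)(n/2x)^i$, $\varphi(u)=u^{i+j}\psi(u)$ and
\[
D^{ij}_J(\alpha,\beta):=\frac1x\sum_{n\in J}b(n)\varphi_H(\alpha n+\beta),
\qquad
M_J(\alpha,\beta):=\frac Hx\sum_{n\in J}(1+H\|\alpha n+\beta\|)^{-2}.
\]
Let $Q$ be an $(x,B)$-cell that meets $\calZ$, viewed as a rectangle in $\R^2$.
Let $Q^*$ be its concentric dilate by the factor $x^\eps$. Then
\begin{equation}\label{eq:pointwise}
D^{ij}_J\ll M_J\lessapprox B/H\quad\text{on }Q^*.
\end{equation}
Moreover, with $R$ running over the $(x,H)$-cells in $Q$,
\begin{equation}\label{eq:local}
\sum_{R\subseteq Q}w(R)\sup_R|D_{x,H}|^2
\lessapprox B\sum_{i,j}\int_{Q^*}\sum_J|D^{ij}_J|+x^{-10}
\lessapprox w(Q).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:pointwise} follows from \eqref{eq:kernel}. For the
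second, let $\alpha_0$ be the first coordinate of a point of $Q\cap\calZ$. By
\eqref{eq:dioph}, the points $\alpha_0n$ with $n\in J$ are separated by
$\gg Y^{-1-3\eps}$ modulo $1$. Since $Y\geq H$, an arc of length $1/H$ contains
$\lessapprox Y/H$ of them. On $Q^*$ we have $|\alpha-\alpha_0|Y\ll x^\eps/H$.
Hence the points $\alpha n+\beta$ lie within $O(x^\eps/H)$ of a common translate
of the points $\alpha_0n$, and an arc of length $1/H$ contains
$\lessapprox Y/H$ of these too. Thus $M_J\lessapprox Y/x=B/H$.

Next, $(xH)^{-i}H^{-j}\partial_\alpha^i\partial_\beta^jD_{x,H}$ is a constant
multiple of $(x/\pi_x)\sum_JD^{ij}_J$. Applying \eqref{eq:sobolev} in each
variable, and noting that $w(R)=H|R|$, we get
\begin{equation}\label{eq:sup}
\sum_{R\subseteq Q}w(R)\sup_R|D_{x,H}|^2
\lessapprox H\sum_{i,j}\int_Q\Big|\sum_JD^{ij}_J\Big|^2.
\end{equation}

By rescaling and translating a fixed Schwartz function, choose $\Xi$ on $\R^2$
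with $|\Xi|\geq1$ on $Q$ and with Fourier transform supported in
$[-xB,xB]\times[-B,B]$. The Fourier transform of $\Xi D^{ij}_J$ is supported on
points $(hn+\tau_1,h+\tau_2)$ with $n\in J$, $H/4\leq|h|<H$, $|\tau_1|\leq xB$
and $|\tau_2|\leq B$. For such a point,
\[
\frac{hn+\tau_1}{h+\tau_2}=n+\frac{\tau_1-n\tau_2}{h+\tau_2}=n+O(Y).
\]
Hence each frequency belongs to $O(1)$ of these supports. Plancherel's theorem
and the rapid decay of $\Xi$ now give
\[
\int_Q\Big|\sum_JD^{ij}_J\Big|^2\ll\sum_J\int_{\R^2}|\Xi D^{ij}_J|^2
\ll\sum_J\int_{Q^*}|D^{ij}_J|^2+x^{-11}.
\]
Insert this into \eqref{eq:sup}. Using \eqref{eq:pointwise} on one factor of
$|D_J^{ij}|^2$ gives the first bound in \eqref{eq:local}. Using it again gives
the second, since there are $H/B$ intervals $J$ and $B|Q|=w(Q)$.
\end{proof}

\section{Proof of Proposition \texorpdfstring{\ref{prop:regular}}{4.1}:
Regularity of the shift}

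Call an $(x,H)$-cell \emph{admissible at scale $x$} if
$x^\vartheta\leq H\leq x^\theta$. Let $\calN(x)$ be the least total width of a
cover of $\calZ$ by such cells, where $H$ may vary from cell to cell. Trivially
$\calN(x)\leq x$. Put $\kappa=(2\theta-1)/\vartheta<1$, and let $y$ be the least
dyadic number with $y\geq x^\kappa$. We claim that
\begin{equation}\label{eq:recursion}
\calN(x)\lessapprox\calN(y).
\end{equation}

Start from an optimal cover at scale $y$. Cut each of its $(y,B)$-cells into
$(x,B)$-cells, which does not change the total width. Let $Q$ be one of the
resulting cells that meets $\calZ$. Its parameter $B$ satisfies
\[
x^{2\theta-1}\leq y^\vartheta\leq B\leq x^\theta.
\]
It suffices to cover $Q\cap\calZ$ by cells that are admissible at scale $x$ and
have total width $\lessapprox w(Q)$.

If $B>x^\vartheta/128$, then $Q$ is a union of $O(1)$ admissible cells, and we
are done. Suppose that $B\leq x^\vartheta/128$. By \eqref{eq:telescope} and
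\eqref{eq:neutral}, for each $z\in Q\cap\calZ$ there is a dyadic $H$ with
\[
x^\vartheta<H\leq x^\theta\quad\text{and}\quad|D_{x,H}(z)|\gg1/\log x.
\]
Every such $H$ satisfies $H^2/x\leq B\leq H/128$. By \eqref{eq:local}, the
$(x,H)$-cells in $Q$ that contain a point with $|D_{x,H}|\gg1/\log x$ have total
width $\lessapprox w(Q)$. Summing over the $O(\log x)$ values of $H$ proves
\eqref{eq:recursion}.

Let $\ell=\limsup\log\calN(x)/\log x$, so that $\ell\leq1$. By
\eqref{eq:recursion}, we have $\ell\leq C\eps+\kappa\ell$. Hence
$\ell\leq C\eps/(1-\kappa)$, and so $\calN(x)\lessapprox1$.

It remains to pass from this average bound to a pointwise one. Let $A_x$ be the
least dyadic number with $A_x\geq x^{1+\theta}$, and fix an optimal cover at
scale $x$. A dyadic arc of length $1/A_x$ is either contained in or disjoint
from the projection of each cell to the first coordinate. Call the arc
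\emph{heavy} if it lies in more than $x^{3\eps}\calN(x)$ of these projections.
The heavy arcs $I$ have total length at most $x^{-3\eps}$, so
$\sum|I|^{1-\eps}\leq x^{-\eps}$. This is summable over dyadic $x$. Hence
$\calG$ has a large subset $\calG'$ that avoids all heavy arcs for all
sufficiently large $x$.

Given a large $B$, take $x$ dyadic with
$B^{1/\vartheta}\leq x<2B^{1/\vartheta}$. Since $1+\theta<7/4$, we have
$A_x\leq B^\Gamma$. An arc $I$ of length $B^{-\Gamma}$ therefore meets at most
two dyadic arcs of length $1/A_x$. Thus the points $(\alpha,\beta_\alpha)$ with
$\alpha\in\calG'\cap I$ lie in at most $2x^{3\eps}\calN(x)\lessapprox1$ cells,
each of height at most $x^{-\vartheta}\leq1/B$. The case of bounded $B$ is
trivial, so $\calG'$ is $\Gamma$-regular. This proves
Proposition~\ref{prop:regular}.

\section{Proof of Proposition \texorpdfstring{\ref{prop:lattice}}{4.2}:
Rational points near the graph}

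Put
\[
A=B^\Gamma,\qquad G=B^{11/12},\qquad B_1=B^{5/12},\qquad A_1=B_1^\Gamma.
\]
Since $\Gamma\geq7/3$, a comparison of exponents and \eqref{eq:BS} give
\begin{equation}\label{eq:numerology}
\max\Big\{\frac{AB}{G^2},\ \frac{B^2}G,\ A_1B_1,\ BB_1,\ \frac{BG}{B_1},\
BA_1^{1/2},\ (AB^2)^{1/3}\Big\}\leq B^{\Gamma-5/6}\leq S^{1-c}.
\end{equation}
In particular $B\leq S^{1-c}$. The terms with $r=0$ contribute $O(S^2)$, which
is acceptable. We therefore consider only $r\neq0$.

\subsection*{Fourier expansion}
Let $W$ be the convolution of $B\ind_{\calZ[B]}$ with the product of the Fej\'er
kernels of orders $\lfloor A\rfloor$ and $\lfloor B\rfloor$. Thus
\begin{equation}\label{eq:What}
\widehat W(m)=B\,k(m)\int_{\calZ[B]}e(-m\cdot z)\,dz\qquad(m\in\Z^2),
\end{equation}
where $0\leq k\leq1$ and $k$ is supported on $|m_1|<A$, $|m_2|<B$. The set
$\calZ[B]$ is a union of rectangles with sides $\gg1/A$ and $\gg1/B$. By
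regularity, its vertical sections have measure $\lessapprox1/B$. Hence
\begin{equation}\label{eq:W}
0\leq W\leq B,\qquad W\gg B\text{ on }\calZ[B],\qquad
\sup_\alpha\int_\T W(\alpha,\beta)\,d\beta\lessapprox1.
\end{equation}
It follows that $\sum_m|\widehat W(m)|^2\lessapprox B$. Define $W_1$ in the same
way, with $A_1,B_1$ in place of $A,B$. It has the corresponding properties.

By \eqref{eq:W}, we have $N_B(s,r)\ll(S/B)\,\nu(s,r)$, where
\[
\nu(s,r):=\frac1s\sum_{a\bmod s}W\Big(\frac as,-\frac{ar}s\Big)
=\sum_{m_1\equiv m_2r\bmod s}\widehat W(m).
\]
The terms with $m_2=0$ contribute
$\nu_0(s)=s^{-1}\sum_a\int_\T W(a/s,\beta)\,d\beta\lessapprox1$.

Let $\calV$ be the set of primitive vectors $v\in\Z^2$ with $v_2\geq1$. Each $m$
with $m_2\neq0$ is uniquely of the form $gv$ with $v\in\calV$ and
$g\in\Z\setminus\{0\}$. If $\widehat W(gv)\neq0$, then $|g|v_2<B<s$, so $g$ and
$v_2$ are invertible modulo $s$. Therefore
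\[
\nu(s,r)=\nu_0(s)+\sum_{\substack{v\in\calV\\ v_1\equiv v_2r\bmod s}}\lambda(v),
\qquad\text{where}\quad\lambda(v):=\sum_{g\neq0}\widehat W(gv)\in\R.
\]
Let $\calV'$ consist of the $v\in\calV$ that lie in one of the two boxes
\[
|v_1|\leq A/G,\ \ v_2\leq B/G\qquad\text{or}\qquad|v_1|\leq A_1,\ \ v_2\leq B_1.
\]
Put $\calV''=\calV\setminus\calV'$, and write $\nu=\nu_0+\nu'+\nu''$
accordingly.

\subsection*{Short vectors}
We claim that, for $X_1,X_2\geq1$,
\begin{equation}\label{eq:L1}
\sum_{\substack{v\in\calV\\|v_1|\leq X_1,\ v_2\leq X_2}}|\lambda(v)|
\lessapprox X_2(X_1+B).
\end{equation}
Since $\phi(g/2B)=1$ for $|g|\leq B$, we have
\[
\lambda(v)=\int_{\T^2}W(z)\phi_{2B}(v\cdot z)\,dz-\widehat W(0).
\]
Put $t(\alpha)=\#\{d\in\Z:|d|\leq2X_1,\ \|d\alpha\|\leq1/B\}$. An arc of length
$1/B$ contains $v_1\alpha$ for at most $t(\alpha)$ integers $v_1$ with
$|v_1|\leq X_1$. By \eqref{eq:kernel},
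\[
\sum_{|v_1|\leq X_1}|\phi_{2B}(v_1\alpha+v_2\beta)|\ll B\,t(\alpha)
\]
uniformly in $v_2$ and $\beta$. As $\int_\T t\ll1+X_1/B$, the claim follows from
\eqref{eq:W}.

For a given $s$, each $v$ with $\lambda(v)\neq0$ contributes to exactly one
residue $r$. By \eqref{eq:L1} and \eqref{eq:numerology},
\begin{equation}\label{eq:nuprime}
\sum_{r\bmod s}|\nu'(s,r)|\leq\sum_{v\in\calV'}|\lambda(v)|\lessapprox S^{1-c}.
\end{equation}

\subsection*{Long vectors}
We next show that
\begin{equation}\label{eq:L2}
\Sigma:=\sum_{v\in\calV''}\lambda(v)^2\lessapprox S^{1-c}.
\end{equation}
By \eqref{eq:What}, we have $\Sigma=B\int_{\calZ[B]}T$, where
\[
T(z):=\sum_{v\in\calV''}\lambda(v)\sum_{g\neq0}k(gv)e(-gv\cdot z).
\]
Only $|g|<G$ occurs here, because $v$ lies outside the first box. For dyadic
$U\leq G$, let $T_U$ be the part of $T$ with $U\leq|g|<2U$. We have
$|\calZ[B]|\lessapprox1/B$ and $\calZ[B]\subseteq\calZ[B_1]$, and $W_1\gg B_1$
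on $\calZ[B_1]$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:Sigma}
\Sigma^2\lessapprox\frac B{B_1}\max_U\int_{\T^2}|T_U|^2W_1
\leq\frac B{B_1}\max_U\sum_{m\in\Z^2}|\widehat W_1(m)|\,C_U(m),
\end{equation}
where
\[
C_U(m):=\sum_{\substack{v,v'\in\calV'',\ \ U\leq|g|,|g'|<2U\\ gv-g'v'=m}}
|\lambda(v)\lambda(v')|.
\]

If $m=0$, then $v=v'$ and $g=g'$, so $C_U(0)\ll G\Sigma$.

Now let $m\neq0$ with $\widehat W_1(m)\neq0$, and fix $v\in\calV''$ with
$\lambda(v)\neq0$. As $v$ is primitive and lies outside the second box, $m$ is
not a multiple of $v$. Hence $\det(v,m)$ is a non-zero integer of size
$x^{O(1)}$. The equation $gv-g'v'=m$ implies that $g'$ divides $\det(v,m)$, so
there are $\lessapprox1$ choices for $g'$. Since $v$ is primitive, the congruence
$gv\equiv m\pmod{g'}$ determines $g$ modulo $g'$. This leaves $O(1)$ choices for
$g$, and then $v'$ is determined. The same count applies with $v$ and $v'$
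exchanged. From $2|\lambda(v)\lambda(v')|\leq\lambda(v)^2+\lambda(v')^2$ we get
$C_U(m)\lessapprox\Sigma$.

Finally, $\widehat W_1(0)\lessapprox1$ and
\[
\sum_m|\widehat W_1(m)|
\ll(A_1B_1)^{1/2}\Big(\sum_m|\widehat W_1(m)|^2\Big)^{1/2}
\lessapprox A_1^{1/2}B_1.
\]
Thus \eqref{eq:Sigma} gives $\Sigma\lessapprox BG/B_1+BA_1^{1/2}$, and
\eqref{eq:L2} follows from \eqref{eq:numerology}.

We also need a bound that depends on the height of $v$. Note that $v_1\neq0$ on
$\calV''$. For dyadic $V\leq AB$, let $\Sigma_V$ be the part of $\Sigma$ with
$V\leq|v_1|v_2<2V$. For these $v$, only $|g|\leq(AB/V)^{1/2}$ contributes to
$\lambda(v)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:height}
V\Sigma_V\ll V\Big(\frac{AB}V\Big)^{1/2}\sum_m|\widehat W(m)|^2
\lessapprox AB^2\leq S^{3-3c}.
\end{equation}

\subsection*{Averaging over the moduli}
Let $\mu(s)$ be the mean of $\nu''(s,r)$ over $r\neq0$. By the orthogonality of
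characters,
\[
\sum_{r\neq0}|\nu''(s,r)-\mu(s)|^2
=\frac1{s-1}\ \sideset{}{^*}\sum_{\chi\bmod s}
\Big|\sum_{v\in\calV''}\lambda(v)\chi(v_1)\overline\chi(v_2)\Big|^2.
\]
Split the inner sum according to the sign of $v_1$ and the dyadic size $V$ of
$|v_1|v_2$. Lemma~\ref{lem:young}, \eqref{eq:L2} and \eqref{eq:height} give
\[
\sum_{s\sim S}\sum_{r\neq0}|\nu''(s,r)-\mu(s)|^2
\lessapprox\frac1S\max_V\,(S^2+V)\Sigma_V\lessapprox S^{2-c}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:nusecond}
\sum_{s\sim S}\sum_{r\neq0}|\nu''(s,r)-\mu(s)|\lessapprox S^{2-c/2}.
\end{equation}

It remains to bound $\mu(s)$. The polynomial $W$ has degree less than $s$ in its
second variable. Hence, for $a\not\equiv0\pmod s$,
\[
\sum_{r\bmod s}W\Big(\frac as,-\frac{ar}s\Big)
=s\int_\T W\Big(\frac as,\beta\Big)\,d\beta\lessapprox s.
\]
For $a\equiv0$ the sum is at most $sB$. Thus $\sum_r\nu(s,r)\lessapprox s$.
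Since $\nu\geq0$ and $\nu''=\nu-\nu_0-\nu'$, it follows from \eqref{eq:nuprime}
that $|\mu(s)|\lessapprox1$.

For $r\neq0$ we now have
\[
\nu(s,r)\lessapprox1+|\nu'(s,r)|+|\nu''(s,r)-\mu(s)|.
\]
Multiply by $f(s,r)$, sum over $s$ and $r$, and apply \eqref{eq:nuprime} and
\eqref{eq:nusecond}. This proves Proposition~\ref{prop:lattice}.

\section{Proof of Proposition \texorpdfstring{\ref{prop:beyond}}{4.3}:
Estimation of \texorpdfstring{$\calM(x,H)$}{M(x,H)}}

By \eqref{eq:step}, we can fix $\omega>0$ so small that
$\sigma:=\vartheta+3\omega$ satisfies $(2\sigma-1)(\Gamma-5/6)<\sigma$. Since
$\Gamma\geq7/3$, this forces $\sigma<3/4$. Put
\[
S=x^\sigma,\qquad K=x^\omega,
\]
and let $B$ be the least dyadic number with $B\geq S^2/x$. Then $B\geq x^{1/5}$,
and \eqref{eq:BS} holds for some $c=c(\Gamma,\vartheta)>0$. In particular,
\begin{equation}\label{eq:flat}
xB\geq S^2\geq B^{2\Gamma-5/3}\geq B^{\Gamma+2/3}.
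\end{equation}
Finally, put
\[
\eta=\min\Big\{3-4\sigma,\ \frac\omega8,\ \frac c{16},\ \frac1{100}\Big\},
\qquad L=x^\eta.
\]
These exponents do not depend on $\eps$, and we may assume that $\eps<\eta$.

If $H<128B$, then Proposition~\ref{prop:half} gives
$\calM(x,H)\lessapprox x^{4\sigma-3}\leq x^{-\eta}$. From now on let
$128B\leq H\leq x^\vartheta$. Then Lemma~\ref{lem:local} applies.

\subsection*{Localization}
Let $\Omega\subseteq\T^2$ be the union of the rectangles $Q^*$, where $Q$ runs
over the $(x,B)$-cells that meet $\calZ$. Each point lies in $O(x^{2\eps})$ of
these rectangles. Summing \eqref{eq:local} over $Q$ gives
\begin{equation}\label{eq:localized}
\calM(x,H)\lessapprox B\sum_{i,j}\int_\Omega\sum_J|D^{ij}_J|+x^{-1}.
\end{equation}
Fix $i$ and $j$, let $b$ and $\varphi$ be as in Lemma~\ref{lem:local}, and write
$D_J=D^{ij}_J$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:trivial}
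\sum_J|D_J|\ll\sum_JM_J\lessapprox1\quad\text{on }\Omega.
\end{equation}

Every point of $\Omega$ lies within $O(x^\eps/(xB))$ horizontally and
$O(x^\eps/B)$ vertically of a point of $\calZ$. By \eqref{eq:flat} and
regularity, each vertical section of $\Omega$ has measure $\lessapprox1/B$.
Hence the $\alpha$ in the exceptional set of Lemma~\ref{lem:primeden} contribute
$\lessapprox1/L$ to \eqref{eq:localized}. Each remaining $\alpha$ can be written
as
\[
\alpha=\frac as+\xi,\qquad s\sim S,\quad1\leq a<s,\quad|\xi|\leq\frac L{S^2}.
\]

\subsection*{Short progressions}
The intervals $J$ have length $xB/H\geq S^2/H\geq K^3S$. Divide each of them into
intervals $I$ of length between $KS/2$ and $KS$, independently of $\alpha$. There
are $O(x/(KS))$ such intervals in all. Fix an integer $n_I$ in each. For
$n\in I$,
\[
\alpha n+\beta=\frac{an}s+\xi n_I+\beta+O\Big(\frac{LK}S\Big),
\qquad\text{and}\qquad\frac{LK}S\leq\frac1{KH}.
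\]
By \eqref{eq:kernel} and \eqref{eq:trivial}, dropping the $O$-term inside
$\varphi_H$ changes $\sum_J|D_J|$ by $\lessapprox1/K$ on $\Omega$. This
contributes $\lessapprox1/K$ to \eqref{eq:localized}.

All frequencies $h$ of $\varphi_H$ satisfy $0<|h|<H<s$. Therefore
$\sum_{r\bmod s}\varphi_H(ar/s+y)=0$ for every $y$. In the notation of
Lemma~\ref{lem:largesieve}, this gives
\[
\sum_{n\in I}b(n)\varphi_H\Big(\frac{an}s+\xi n_I+\beta\Big)
=\sum_{r\bmod s}E(I,s,r)\,\varphi_H\Big(\frac{ar}s+\xi n_I+\beta\Big).
\]
What is left of \eqref{eq:localized} is thus at most
\begin{equation}\label{eq:remaining}
\frac Bx\sum_{s\sim S}\sum_{a=1}^{s-1}\sum_I\sum_{r\bmod s}|E(I,s,r)|
\iint\limits_{\substack{|\xi|\leq L/S^2\\(a/s+\xi,\,\beta)\in\Omega}}
\Big|\varphi_H\Big(\frac{ar}s+\xi n_I+\beta\Big)\Big|\,d\beta\,d\xi.
\end{equation}

By \eqref{eq:kernel}, the double integral is $O(L/S^2)$. It is $O(x^{-100})$
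unless some point of its domain satisfies $\|ar/s+\xi n_I+\beta\|\leq L/H$.
Suppose that such a point exists. Since $|\xi n_I|\ll Lx/S^2\ll L/B$, the point
$(a/s,-ar/s)$ then lies within $O(L/S^2)$ horizontally and $O(L/B)$ vertically
of a point of $\calZ$. By \eqref{eq:flat}, it belongs to $\calZ[B']$, where
$B':=B/L^2\geq1$. Hence \eqref{eq:remaining} is
\begin{equation}\label{eq:count}
\ll\frac{BL}{S^3}\sum_{s\sim S}\sum_{r\bmod s}f(s,r)N_{B'}(s,r)+x^{-1},
\qquad\text{where}\quad f(s,r):=\frac Sx\sum_I|E(I,s,r)|.
\end{equation}

\subsection*{Conclusion}
Since $E(I,s,r)\ll K$, we have $f(s,r)\ll1$. As $K\leq S$,
Lemma~\ref{lem:largesieve} gives $\sum_{s\sim S}\sum_r|E(I,s,r)|^2\ll KS^2$ for
each $I$. By the Cauchy--Schwarz inequality,
\[
\sum_{s\sim S}\sum_{r\bmod s}f(s,r)
\ll\frac Sx\cdot\frac x{KS}\cdot K^{1/2}S^2=K^{-1/2}S^2.
\]
Since $B'\leq B$, condition \eqref{eq:BS} also holds for $B'$. By
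Proposition~\ref{prop:lattice}, the expression \eqref{eq:count} is
$\lessapprox L^3(K^{-1/2}+S^{-c/2})$. Collecting the three contributions, we
obtain
\[
\calM(x,H)\lessapprox\frac1L+\frac1K+L^3\big(K^{-1/2}+S^{-c/2}\big)\ll x^{-\eta}
\]
by the choice of $\eta$. This proves Proposition~\ref{prop:beyond}.

\end{document}
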